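\documentclass[11pt]{amsart}

\usepackage[letterpaper,margin=1in]{geometry}
\usepackage{amssymb,amsmath,amsthm,enumerate}
\usepackage[colorlinks]{hyperref}

\newtheorem{prop}{Proposition}[subsection]
\newtheorem{lem}[prop]{Lemma}
\newtheorem{thrm}[prop]{Theorem}
\newtheorem{cor}[prop]{Corollary}

\theoremstyle{definition}
\newtheorem{defn}[prop]{Definition}
\newtheorem{ex}[prop]{Example}

\theoremstyle{remark}
\newtheorem{rmk}[prop]{Remark}

\newcommand{\R}{\mathbb R}
\newcommand{\C}{\mathbb C}
\newcommand{\Z}{\mathbb Z}
\newcommand{\F}{\mathbb F}
\newcommand{\T}{\mathbb T}
\newcommand{\N}{\mathfrak N}
\newcommand{\WW}{\mathbf W}
\newcommand{\HW}{\mathbf H}
\newcommand{\ol}{\overline}

\title{Bordism and the Symplectic Category}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We determine the Wehrheim--Woodward category of closed symplectic manifolds up to Hamiltonian isotopy. Two composable sequences of canonical relations from $X$ to $Y$ are related by Hamiltonian isotopies and embedded compositions if and only if they define the same unoriented bordism class in $X\times Y$. The classes which occur are characterized by their Stiefel--Whitney numbers. In particular, every morphism is represented by a single canonical relation, and homotopy equivalent closed symplectic manifolds are isomorphic. The proof rests on a locality theorem which holds without Hamiltonian isotopies: embedded compositions through closed manifolds identify any two sequences with the same germ along their trajectories. Hence Floer homology has no extension to this category. For oriented relations, we identify the morphisms with oriented Lagrangian cobordism classes.
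\end{abstract}

\maketitle\thispagestyle{empty}

\section{Introduction}
A Lagrangian submanifold of $\ol X\times Y$ can be read as a multivalued map from $X$ to $Y$, and Weinstein proposed taking these \emph{canonical relations} as the morphisms of symplectic geometry. Two of them are guaranteed to compose to a third only under a hypothesis of transversality and embeddedness, known as strong transversality. Much can be done within this limit: Zakrzewski~\cite{Z} described symplectic groupoids, and Ca\~nez~\cite{C} symplectic double groupoids, by identities between compositions of relations. To obtain an actual category, Wehrheim and Woodward~\cite{WW1} take as morphisms all composable words of canonical relations, and identify two words when one arises from the other by a strongly transversal composition. Any functorial quantization of canonical relations factors through this category, so one would like to know what its morphisms are. Weinstein~\cite{W} showed that words of length two suffice. Li-Bland and Weinstein~\cite{LW} solved the linear version of the problem and raised the nonlinear one, which is already difficult for endomorphisms of a point.

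This paper treats the setting of Floer theory, in which all manifolds are closed, including those in the middle of a word. Write $\WW$ for the resulting category, and $\HW$ for its quotient by Hamiltonian isotopies of the relations. Quilted Floer homology is invariant under the two moves defining $\HW$, provided that monotonicity holds at every step (\cite{WW2},\cite{WW3},\cite{LL}). In general, figure eight bubbles obstruct the proof~\cite{BW}, and Fukaya~\cite{Fu} recovers a composition theorem by equipping the relations with bounding cochains. These results leave open what the categories $\WW$ and $\HW$ themselves remember.

We show that $\HW$ remembers only algebraic topology. Let $2n=\dim X+\dim Y$. A word from $X$ to $Y$ determines, by transversal fiber product, a class in the unoriented bordism group $\N_n(X\times Y)$. Our main result, Theorem~\ref{thrm:main}, says that the resulting map
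\[
\beta:\HW(X,Y)\longrightarrow\N_n(X\times Y)
\]
is injective. Its image consists of the classes of maps $f:L\to X\times Y$ for which the relation $w(L)^2=f^*w(X\times Y)$ holds in all Stiefel--Whitney numbers. The answer does not involve the symplectic forms. It follows that the morphism sets are finite, that every morphism is represented by one embedded canonical relation, and that homotopy equivalent closed symplectic manifolds are isomorphic in $\HW$.

Much of this collapse occurs already in $\WW$. By Theorem~\ref{thrm:local}, the morphism defined by a word depends only on the germ of the word along its trajectories. By Theorem~\ref{thrm:imm}, two transversal words are equal in $\WW$ exactly when they compose to the same Lagrangian immersion. For example, a transversal pair of Lagrangians in a closed symplectic manifold is determined, as an endomorphism of the point, by its number of intersection points. Thus no definition of Floer homology for arbitrary closed Lagrangian correspondences can be invariant under embedded composition.

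The main new step is Proposition~\ref{prop:torus}. It replaces restriction to an open subset by composition with a \emph{compact} relation into a torus, and it arranges for this composition to be embedded. The other ingredients have a long history. Eliashberg~\cite{E} and Audin~\cite{A} reduced cobordism of exact Lagrangian immersions to homotopy theory, and Rathel-Fournier~\cite{R} extended the reduction to general symplectic manifolds. We follow their method, and the Thom spectrum we meet is a twisted form of one studied by Smith and Stong~\cite{SS}. That surgery makes embedded Lagrangian cobordisms flexible was observed in~\cite{Ch} and~\cite{BC}.

Section 2 fixes the categories and recalls the facts we need about Lagrangian immersions. Section 3 proves the two theorems on $\WW$. Section 4 identifies the morphisms of $\HW$ with Lagrangian cobordism classes and then computes them. It ends with the oriented version of the theory, and with a discussion of the cases which our method does not reach.

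\section{Words of Relations}

\subsection{The Wehrheim--Woodward Category}
Manifolds need not be connected, but all components have the same dimension. A \emph{closed} manifold is a compact one without boundary. We write $\ol X$ for $X$ with the opposite symplectic form.

\begin{defn}
A \emph{canonical relation} $L:X\to Y$ is a Lagrangian submanifold of $\ol X\times Y$, possibly empty, which is closed as a subset. A \emph{word} $w=(L_1,\dots,L_r)$ from $X=X_0$ to $Y=X_r$ is a nonempty sequence of canonical relations $L_i:X_{i-1}\to X_i$, called its \emph{letters}. Its space of \emph{trajectories} is
\[
Z(w):=\{(x_0,\dots,x_r)\ |\ (x_{i-1},x_i)\in L_i\text{ for all }i\}.
\]
The word is \emph{transversal} if $L_1\times\dots\times L_r$ is transversal to $X\times\Delta_{X_1}\times\dots\times\Delta_{X_{r-1}}\times Y$.
\end{defn}

For a transversal word, $Z(w)$ is a manifold and the projection
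\[
\iota_w:Z(w)\to\ol X\times Y
\]
is a Lagrangian immersion. A pair $(L_1,L_2)$ is \emph{strongly transversal} if it is transversal and this immersion is a proper embedding. The image is then a canonical relation $L_2\circ L_1$. Replacing two adjacent, strongly transversal letters of a word by their composition preserves the space of trajectories, the property of being transversal or not, and the immersion $\iota_w$.

\begin{defn}
The objects of $\WW$ are closed symplectic manifolds. Its morphisms are the words in which every $X_i$ is closed, modulo the equivalence relation generated by composition of adjacent strongly transversal letters. Words are composed by concatenation. The category $\HW$ is the quotient of $\WW$ in which a letter $L:X\to Y$ is also identified with its images under the Hamiltonian diffeomorphisms of $\ol X\times Y$.
\end{defn}

Unoriented bordism classes of maps into $X\times Y$ and $Y\times Y'$ can be composed, by taking the fiber product of transversal representatives. Sending a word to the composition of the classes of its letters respects both moves. We thus obtain a functor $\beta$ on $\HW$, with
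\[
\beta:\HW(X,Y)\to\N_n(X\times Y),\qquad 2n=\dim X+\dim Y.
\]
If $w$ is transversal, then $\beta(w)$ is the class of $\iota_w$.

\subsection{Presentations}
From now on $S$ denotes a closed symplectic manifold.

\begin{defn}
A \emph{presentation} $(Q,K,\Lambda)$ over $S$ consists of a symplectic manifold $Q$, a compact Lagrangian submanifold $K\subseteq Q$, and a canonical relation $\Lambda:pt\to Q\times S$. It stands for the word $(\Lambda,R_K)$ from $pt$ to $S$, where
\[
R_K:Q\times S\to S,\qquad R_K:=\{((k,x),x)\ |\ k\in K,\ x\in S\}.
\]
Its trajectories form the compact set $\Lambda\cap(K\times S)$. We call the presentation \emph{closed} if $Q$ is closed.
\end{defn}

The next statement is a form of the rigid monoidal structure described in~\cite{LW}.

\begin{prop}\label{prop:name}
Let $S=\ol X\times Y$. There are bijections $\WW(X,Y)\cong\WW(pt,S)$ and $\HW(X,Y)\cong\HW(pt,S)$ which send a word $(L_1,\dots,L_r)$ to the closed presentation
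\[
Q=\prod_{0<i<r}X_i\times\ol X_i,\qquad K=\prod_{0<i<r}\Delta_{X_i},\qquad\Lambda=L_1\times\dots\times L_r.
\]
\end{prop}

\begin{proof}
Taking the product with an identity relation preserves both moves. The compositions in
\[
(L\times id)\circ(id\times L')=L\times L'=(id\times L')\circ(L\times id)
\]
are strongly transversal. So are those in the duality identities for the diagonal, viewed as relations $\eta:pt\to\ol X\times X$ and $\eta':X\times\ol X\to pt$. Hence both categories are rigid symmetric monoidal, and $w\mapsto(id\times w)\circ\eta$ is a bijection with inverse $v\mapsto(\eta'\times id)\circ(id\times v)$. It sends one letter to the same Lagrangian submanifold of $S$. It sends a composition to the product of the images, followed by $\eta'$ in the intermediate factors. This is the stated formula.
\end{proof}

This presentation has the same trajectories as the word. It is transversal when the word is, with the same immersion. We may therefore restrict attention to morphisms $pt\to S$.

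\subsection{Lagrangian Immersions}
Hamiltonian vector fields can be prescribed at any finite set of points, so the usual transversality theorems apply to Hamiltonian perturbations. We refer to this as \emph{general position}. For instance, a Lagrangian immersion of a compact manifold can be perturbed so that its only self-intersections are finitely many transversal double points.

Such a double point can be removed by \emph{surgery}~\cite{P}. Inside an arbitrarily small ball, the two sheets are replaced by an embedded Lagrangian handle $S^{m-1}\times[0,1]$, where $m\ge1$ is their dimension. There are two types of handle, and for odd $m$ one of them is compatible with any given orientations of the sheets.

We also need the $h$-principle for Lagrangian immersions. Tangent bundles of symplectic manifolds are given compatible complex structures.

\begin{thrm}[Gromov \cite{G}, Lees \cite{Le}; see also \cite{EM}]\label{thrm:GL}
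Let $V$ be a compact $m$-manifold, $(M,\omega)$ a symplectic manifold of dimension $2m$, and $f:V\to M$ a smooth map which is a Lagrangian immersion near $\partial V$. Suppose that $f^*\omega$ represents zero in $H^2(V,\partial V;\R)$, and that the isomorphism $TV\otimes\C\cong f^*TM$ given by $df$ near $\partial V$ extends over $V$. Then $f$ is homotopic, relative to a neighborhood of $\partial V$, to a Lagrangian immersion.
\end{thrm}

\begin{defn}
Let $\iota_0$ and $\iota_1$ be Lagrangian immersions of closed manifolds into $S$, and let $(t,\tau)$ be coordinates on $T^*[0,1]$. A \emph{Lagrangian cobordism} from $\iota_0$ to $\iota_1$ is a Lagrangian immersion of a compact manifold into $T^*[0,1]\times S$ which, over a neighborhood of $t=i$, is the product of the zero section with $\iota_i$ for $i=0,1$. We denote the set of Lagrangian cobordism classes by $\Omega(S)$.
\end{defn}

When Theorem~\ref{thrm:GL} is used to construct a cobordism, we remove short collars and apply it in $M=T^*(0,1)\times S$. This ensures that the result has the required form near $t=0,1$.

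\section{Locality}

\subsection{A Cobordism in the Four-Torus}
For $\varepsilon>0$, let $\T_\varepsilon=\R/\Z\times\R/\varepsilon\Z$, with coordinates $(q,p)$ and symplectic form $dp\wedge dq$. By a \emph{torus} $\T$ we mean a finite product of such surfaces. We put $K_\T=\{p=0\}$ and write $R_\T$ for $R_{K_\T}$. In $\T_\varepsilon^2$, consider the disjoint Lagrangian submanifolds
\[
F=\{q_1=q_2=0\},\qquad F'=\{q_1\in\{\tfrac16,\tfrac13,\tfrac12\},\ q_2=0\}.
\]
Let $(r,\rho)$ be coordinates on $T^*\R$.

\begin{lem}\label{lem:model}
Let $b,\delta>0$. For all sufficiently small $\varepsilon$, there is an orientable, properly embedded Lagrangian submanifold $\Xi\subset T^*\R\times\T_\varepsilon^2$, contained in $\{|\rho|<\delta\}$, which equals $\{\rho=0\}\times F'$ over $r\le b/2$ and $\{\rho=0\}\times F$ over $r\ge b$.
\end{lem}

\begin{proof}
Consider the annuli $\{0\le q\le\frac16\}$ and $\{\frac13\le q\le\frac12\}$ in $\T_1$, and reverse the orientation of the second. Their connected sum $V$ is an oriented sphere with four holes. It has a map $f:V\to\T_1$ of total area zero, which sends the connecting tube to an arc and projects each boundary collar onto its circle. Choose $t:V\to[0,1]$ equal to $1$ on the circle $q=0$ and to $0$ on the other three circles. We take $t$ to be a collar coordinate near the boundary, with values in $(0,1)$ on the interior.

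The map $(t,0,f):V\to T^*[0,1]\times\T_1$ is a Lagrangian immersion near $\partial V$ and has area zero. The only obstruction to extending the isomorphism $TV\otimes\C\cong\C^2$ from the boundary is the total winding number of its determinant, where $\det(TV\otimes\C)$ is trivialized by the orientation. This determinant is constant on each boundary circle. Hence Theorem~\ref{thrm:GL} gives an oriented Lagrangian cobordism from the three circles to the circle $q=0$.

Its product with the circle $\{q_2=0\}$ is a three-dimensional oriented Lagrangian cobordism from $F'$ to $F$ in $T^*[0,1]\times\T_1^2$, embedded near its ends. Put it in general position and remove its double points by surgeries compatible with the orientation. Finally, apply the map
\[
(t,\tau,q,p)\mapsto\big(b(1+t)/2,\ 2\varepsilon\tau/b,\ q,\ \varepsilon p\big),
\]
which multiplies the symplectic form by $\varepsilon$, and extend the ends. Since $\tau$ is bounded on the cobordism, $|\rho|<\delta$ for small $\varepsilon$.
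\end{proof}

\subsection{Passing to a Torus}
Let $(Q,K,\Lambda)$ be a presentation over $S$, not necessarily closed. Identify a neighborhood of $K$ with a neighborhood of the zero section of $T^*K$. Choose an embedding $e:K\to(-\frac12,\frac12)^N$ with $N\ge1$, and define a function on $K\times(\R/\Z)^N$ by
\[
G(k,p)=\frac1{2\pi}\sum_{j=1}^N\sin(2\pi p_j)\,e_j(k).
\]
After multiplying $e$ by a small constant, all the covectors $d_kG$ lie in the chosen neighborhood. Then $G$ generates a compact canonical relation
\[
\Theta_e:Q\times S\to\T_1^N\times S,\qquad\big((k,d_kG),x\big)\mapsto\big((\partial_pG,p),x\big),
\]
parametrized by $(k,p,x)$. We write $|p|$ for the largest of the distances from $p_1,\dots,p_N$ to $0$.

The composition of $\Lambda$ with $\Theta_e$ need not be strongly transversal. We now repair this without altering $\Theta_e$ near $p=0$.

\begin{prop}\label{prop:torus}
For all sufficiently small $\varepsilon$, and $\T=\T_1^N\times\T_\varepsilon^2$, there is a compact canonical relation $\Theta:Q\times S\to\T\times S$ such that:
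\begin{enumerate}[(i)]
\item $\Theta$ coincides with $\Theta_e\times F$ over $|p|<\frac1{16}$;
\item $(\Theta,R_\T)$ is strongly transversal, and $R_\T\circ\Theta=R_K$;
\item $(\Lambda,\Theta)$ is strongly transversal.
\end{enumerate}
\end{prop}

\begin{proof}
Property (ii) follows from (i). Indeed, the $N+2$ coordinates $p_j$ define a submersion on $\Theta_e\times F$, whose zero set is $K\times S$ and projects diffeomorphically onto $R_K$.

Put $P=Q\times S$, $P'=\T_1^N\times S$ and $D=\Lambda\times P'\subseteq\ol P\times P'$. Consider the part of $\Theta_e$ where $|p|<\frac14$. Its projection to $P'$ is an embedding, because $q_j=\cos(2\pi p_j)e_j(k)$. Its projection to $P$ is a submersion, because the $de_j$ span $T^*K$. Let $\Theta'$ be a sufficiently small Hamiltonian perturbation of $\Theta_e$, supported in $\{|p|>\frac1{16}\}$. Then over $|p|\le\frac18$ it is transversal to $D$ and injects into $P'$.

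On the remaining region the perturbation is unrestricted. By general position, we may assume that $\Theta'$ is transversal to $D$ everywhere, and that the Lagrangian immersion
\[
\iota:L:=\Theta'\cap D\to P'
\]
is injective apart from finitely many double points. Here pairs of points with a common image have expected dimension zero, triples have negative expected dimension, and pairs cannot accumulate on the diagonal since $\iota$ is an immersion of a compact manifold. Choose one of the two preimages of each double point, and call the resulting finite set $A$. It lies in $\{|p|>\frac18\}$.

We next choose coordinates at each $a\in A$. Take Darboux coordinates $(y',\xi')$ on $\ol P$ in which $\Lambda=\{y'=0\}$. Take Darboux coordinates $(y'',\xi'')$ on $P'$ in which the branch of $\iota(L)$ through $a$ is $\{\xi''=0\}$. Center both at the projections of $a$. By transversality, $y=(y',y'')$ restricts to a coordinate system on $\Theta'$ near $a$. Thus $\Theta'$ is locally the graph of $dg$ for a function $g(y)$, and $\partial_{y''}g(0,y'')=0$. Replace $\xi=(\xi',\xi'')$ by $\xi-dg$. In the new Darboux coordinates,
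\[
\Theta'=\{\xi=0\},\qquad D=\{y'=0\},
\]
and the projection $D\to P'$ is still given by $(y'',\xi'')$.

For small $b$ and $\delta$, the boxes $U_a=\{|y|\le2b,\ |\xi|\le\delta\}$ lie in these charts, are pairwise disjoint, and are contained in $\{|p|>\frac1{16}\}$. We may also assume that $U_a$ contains no preimage of a double point other than $a$. Let $\Xi$ be as in Lemma~\ref{lem:model}. We define $\Theta$ by starting from $\Theta'\times F$ and replacing its part in each $U_a\times\T_\varepsilon^2$ by
\begin{equation}\label{eq:spin}
\{(rv,\rho v,z)\ |\ |v|=1,\ 0\le r\le2b,\ (r,\rho,z)\in\Xi\}.
\end{equation}
This set is $\{\xi=0\}\times F'$ over $|y|\le b/2$ and $\{\xi=0\}\times F$ over $|y|\ge b$. It is an embedded submanifold, and it is Lagrangian because $\xi\cdot dy$ pulls back to $\rho\,dr$. Hence $\Theta$ is a compact canonical relation satisfying (i).

It remains to check (iii). The function $y'$ is a submersion on~\eqref{eq:spin} along its zero set, so $(\Lambda,\Theta)$ is transversal. This zero set is obtained by restricting $v$ to the unit sphere of the $y''$-space. It maps injectively to $P'\times\T_\varepsilon^2$, by $(rv,\rho v,z)$.

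To see injectivity globally, consider the shells
\[
\Sigma_a=\{b/2\le|y''|\le b\}\subset L\cap U_a.
\]
They contain no preimage of a double point. So $\iota(\Sigma_a)$ is disjoint from the compact set $\iota(L\setminus\{|y''|<2b\})$, where the disc removed is the one about $a$. The trajectories lying over $\Sigma_a$ project to a subset of $P'$ which shrinks to $\iota(\Sigma_a)$ as $\delta\to0$. For small $\delta$, they therefore have no image in common with any trajectory outside $U_a\times\T_\varepsilon^2$.

Away from the shells, the trajectories are mapped by $\iota\times id$. Their last coordinate lies in $F'$ over the discs $\{|y''|<b/2\}$, and in $F$ elsewhere. Two distinct such trajectories with a common image would lie over the two preimages of a double point. One of these carries $F'$ and the other carries $F$, and $F\cap F'=\emptyset$. Thus the compact manifold of trajectories is embedded.
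\end{proof}

When the presentation is closed, (ii) and (iii) give
\[
(\Lambda,R_K)=(\Lambda,\Theta,R_\T)=(\Theta\circ\Lambda,R_\T)\quad\text{in }\WW(pt,S).
\]
We call $(\T,K_\T,\Theta\circ\Lambda)$ a \emph{toric form} of $(Q,K,\Lambda)$. Whether or not $Q$ is closed, a toric form is a closed presentation with the same space of trajectories. It is transversal if the original is, with the same immersion. On its trajectories, $q=(e(k),0,0)$ takes values in an open unit cube.

\subsection{Germs of Words}
\begin{lem}\label{lem:agree}
Let $(Q,K,\Lambda)$ and $(Q,K,\Lambda')$ be closed presentations with the same set $Z$ of trajectories. If $\Lambda$ and $\Lambda'$ coincide near $Z$, then the presentations are equal in $\WW(pt,S)$.
\end{lem}

\begin{proof}
By compactness, $\Lambda$ and $\Lambda'$ coincide in $O\times S$ for some open neighborhood $O$ of $K$. Apply Proposition~\ref{prop:torus} to $(O,K,\Lambda\cap(O\times S))$. The resulting $\Theta$ is compact, so it is also a canonical relation $Q\times S\to\T\times S$. Both $(\Lambda,\Theta)$ and $(\Lambda',\Theta)$ are strongly transversal, and they have the same composition. Thus both presentations equal $(\Theta\circ\Lambda,R_\T)$.
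\end{proof}

\begin{defn}
Two words $w=(L_1,\dots,L_r)$ and $w'=(L_1',\dots,L_r')$ from $X$ to $Y$ are \emph{locally isomorphic} if there are symplectomorphisms $\psi_i$ between open subsets of $X_i$ and of $X_i'$, with $\psi_0=id_X$ and $\psi_r=id_Y$, such that:
\begin{itemize}
\item $\psi_0\times\dots\times\psi_r$ is defined on $Z(w)$ and maps it onto $Z(w')$;
\item for each $i$, the map $\psi_{i-1}\times\psi_i$ carries $L_i$ to $L_i'$ near the projection of $Z(w)$.
\end{itemize}
\end{defn}

\begin{thrm}\label{thrm:local}
Locally isomorphic words through closed symplectic manifolds are equal in $\WW$.
\end{thrm}

\begin{proof}
Pass to the presentations $(Q,K,\Lambda)$ and $(Q',K',\Lambda')$ of Proposition~\ref{prop:name}, with trajectories $Z$ and $Z'$. Let $Z_K\subseteq K$ be the projection of $Z$. The $\psi_i$ give a symplectomorphism $\psi$, defined near $Z_K$, which carries $K$ to $K'$. Moreover $\psi\times id$ carries $Z$ onto $Z'$, and carries $\Lambda$ to $\Lambda'$ near $Z$.

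By the relative form of the Lagrangian neighborhood theorem, we can choose cotangent neighborhoods of $K$ and $K'$ which correspond under $\psi$ near $Z_K$. We can also choose embeddings $e$ and $e'$ into a common $\R^N$ with $e=e'\circ\psi$ near $Z_K$. To do so, start with any embeddings $e_1$ of $K$ and $e_2$ of $K'$. Extend the germs $e_2\circ\psi$ and $e_1\circ\psi^{-1}$ to maps $\tilde e_2$ on $K$ and $\tilde e_1$ on $K'$. Then take the same small multiple of $(e_1,\tilde e_2)$ and of $(\tilde e_1,e_2)$.

Now construct toric forms of the two presentations, with the same $\varepsilon$. For small $|p|$ they are $(\Theta_e\circ\Lambda)\times F$ and $(\Theta_{e'}\circ\Lambda')\times F$. By compactness, this part of $\Theta_e\circ\Lambda$ involves only points of $\Lambda$ close to $Z$, and similarly for $\Lambda'$. The two toric forms therefore coincide near $K_\T\times S$, and Lemma~\ref{lem:agree} applies.
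\end{proof}

\subsection{Transversal Words}
For transversal words we can say exactly what $\WW$ retains. We identify two immersions when they differ by a diffeomorphism of their domains.

\begin{thrm}\label{thrm:imm}
Let $X$ and $Y$ be closed symplectic manifolds. Two transversal words $w,w'$ are equal in $\WW(X,Y)$ if and only if $\iota_w=\iota_{w'}$. Every Lagrangian immersion of a closed manifold into $\ol X\times Y$ arises from such a word.
\end{thrm}

\begin{proof}
We have already noted that $\iota_w$ is an invariant, and we may assume $X=pt$ and $Y=S$. Let $\iota:L\to S$ be a Lagrangian immersion. Extend it to a symplectic immersion $\Phi$ of a neighborhood of the zero section of $T^*L$. A function $g(l,p)$ on $L\times\{|p|<\delta\}$ with $g(l,0)=0$ determines, for small $\delta$, a Lagrangian immersion
\[
(l,p)\mapsto\big((-\partial_pg,\ p),\ \Phi(l,d_lg)\big)\in\T\times S.
\]
Call its image $\Lambda_g$, and put $u(l)=-\partial_pg(l,0)$. If $u$ has values in the cube $(-\frac12,\frac12)^{\dim\T/2}$ and $(u,\iota)$ is an embedding, then $\Lambda_g$ is embedded for small $\delta$. It meets $K_\T\times S$ transversally, in the image of $(u,\iota)$.

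For existence, take $g=-\langle u,p\rangle$ with $u$ an embedding of $L$ in the cube. Then $(\{|p|<\delta\},K_\T,\Lambda_g)$ is a transversal presentation with immersion $\iota$, and its toric forms are closed presentations with the same immersion.

For uniqueness, take two transversal closed presentations with immersion $\iota$. Replace them by toric forms, with trajectories $(u_1,\iota)$ in a torus $\T'$ and $(u_2,\iota)$ in a torus $\T''$. Taking the product of a toric form with the Lagrangian $\{q=0\}$ of another torus does not change its class, since the relation $id\times\{q=0\}$ composes strongly transversally with both letters. We thus obtain presentations $\Lambda_0$ and $\Lambda_1$ in the same torus $\T=\T'\times\T''$, with trajectories $((u_1,0),\iota)$ and $((0,u_2),\iota)$.

Near its trajectories, each $\Lambda_i$ lifts through $id\times\Phi$, and by transversality $(l,p)$ are coordinates on the lift. The lift is thus the graph of a closed $1$-form on $L\times\{|p|<\delta\}$ whose pullback to $p=0$ vanishes. Hence $\Lambda_i=\Lambda_{g_i}$ near its trajectories, with $g_i(l,0)=0$. Put $g_s=(1-s)g_0+sg_1$. The corresponding maps
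\[
\big(((1-s)u_1,\ su_2),\ \iota\big)
\]
are embeddings for all $s\in[0,1]$. So for small $\delta$, the $\Lambda_{g_s}$ form an isotopy of embedded Lagrangians.

Up to sign, this isotopy is generated by the function $g_1-g_0$ on $\Lambda_{g_s}$. Write $g_1-g_0=\sum p_jh_j$. Extend the $h_j$ from $\Lambda_{g_s}\cap\{|p|\le\delta/2\}$ to functions on $\T\times S$, smooth in $s$ and supported in $\{|p|<\delta\}$. We obtain a Hamiltonian which vanishes on $K_\T\times S$. Its time-one map $\phi$ preserves $K_\T\times S$ and the projection of this submanifold to $S$, so $R_\T\circ\phi=R_\T$. Moreover $\phi(\Lambda_0)$ and $\Lambda_1$ have the same trajectories and coincide near them. By Lemma~\ref{lem:agree},
\[
(\Lambda_0,R_\T)=(\Lambda_0,\phi,R_\T)=(\phi(\Lambda_0),R_\T)=(\Lambda_1,R_\T).\qedhere
\]
\end{proof}

We write $[\iota]$ for the morphism determined by a Lagrangian immersion $\iota$.

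\begin{cor}\label{cor:floer}
Let $K$ and $L$ be transversal closed Lagrangian submanifolds of a closed symplectic manifold $Q$. The endomorphism $pt\to Q\to pt$ of $\WW$ which they define depends only on the cardinality of $K\cap L$. In particular, no function on $\WW(pt,pt)$ agrees with $\dim HF(K,L;\F_2)$ on all transversal pairs in tori for which the Floer homology is defined.
\end{cor}

\begin{proof}
The first statement is the case $X=Y=pt$ of the theorem. For the second, take $Q=\T_1^m$ and $K=\{p=0\}$, and let $L$ be the graph of the differential of a small Morse function on $K$. Then $HF(K,L;\F_2)\cong H_*(K;\F_2)$ by~\cite{Fl}. For both $m=1$ and $m=2$ there is such a function with four critical points, whereas the Floer homology has dimension $2$ and $4$ respectively.
\end{proof}

\begin{rmk}
The axioms for the groupoid-like objects of~\cite{Z} and~\cite{C} are identities between words. For closed manifolds, Theorem~\ref{thrm:imm} shows that an identity between transversal words can be checked on the two total fiber products. No embeddedness of partial compositions is needed for it to hold in $\WW$.
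\end{rmk}

\section{Bordism}

\subsection{From Cobordisms to Hamiltonian Isotopies}
\begin{thrm}\label{thrm:cob}
The map $\iota\mapsto[\iota]$ induces a bijection $\Omega(\ol X\times Y)\to\HW(X,Y)$.
\end{thrm}

\begin{proof}
We may assume $X=pt$ and $Y=S$. Let $V$ be a Lagrangian cobordism from $\iota_0$ to $\iota_1$. Glue it to its image under the symplectic map $(t,\tau)\mapsto(-t,-\tau)$. This gives a Lagrangian immersion of a closed manifold into $T^*(\R/2\Z)\times S$, contained in $\{|\tau|<c\}$ for some $c$. Regard it as an immersion into $\Sigma\times S$, where $\Sigma=\R/2\Z\times\R/4c\Z$. By Theorem~\ref{thrm:imm}, it comes from a transversal word $v$ from $pt$ to $\Sigma\times S$.

Let $K_0\subset\Sigma$ be the circle $\{t=0\}$. Choose a periodic function of $\tau$ whose derivative is $1$ on $[-c,c]$, and let $K_1$ be the image of $K_0$ under its time-one map. Then $K_1$ coincides with $\{t=1\}$ over $|\tau|\le c$. For $i=0,1$, the word $(v,R_{K_i})$ is transversal with immersion $\iota_i$, so it represents $[\iota_i]$. The last letters of these two words are Hamiltonian isotopic. Hence $[\iota_0]=[\iota_1]$ in $\HW$, and our map is well defined.

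To construct its inverse, perturb the letters of a word by Hamiltonian isotopies until the word is transversal, and take the cobordism class of its immersion. Two such perturbations have presentations which differ by a Hamiltonian isotopy of $\Lambda$. Take this isotopy to be stationary near its ends, and form its Lagrangian suspension in $T^*[0,1]\times Q\times S$. Make the suspension transversal to $T^*[0,1]\times K\times S$ by a perturbation away from the ends. The intersection then projects to a Lagrangian cobordism between the two immersions. Thus the class is independent of the perturbation, and invariant under Hamiltonian isotopies of the letters.

Suppose now that $w'$ is obtained from $w$ by composing a strongly transversal pair. We can make $w'$ transversal by post-composing its letters with Hamiltonian diffeomorphisms of its intermediate manifolds. The same diffeomorphisms perturb $w$ to a transversal word with the same immersion. So the class depends only on the morphism in $\HW$. The two constructions are inverse to each other by Theorem~\ref{thrm:imm}.
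\end{proof}

\subsection{From Bordisms to Cobordisms}
Let $\dim S=2n$. Homology and cohomology have coefficients in $\F_2$ unless others are indicated.

\begin{defn}
Let $\N_n^{\mathrm{Lag}}(S)\subseteq\N_n(S)$ consist of the classes of maps $f:L\to S$ such that
\begin{equation}\label{eq:numbers}
\big\langle\big(w_i(L)^2+f^*w_{2i}(S)\big)\cdot w_I(L)\cdot f^*a,\ [L]\big\rangle=0
\end{equation}
for every $i\ge1$, every monomial $w_I$ in the Stiefel--Whitney classes, and every $a\in H^*(S)$.
\end{defn}

\begin{prop}\label{prop:thom}
The forgetful map $\Omega(S)\to\N_n(S)$ is injective, and its image is $\N_n^{\mathrm{Lag}}(S)$.
\end{prop}

\begin{proof}
Let $S'\to S$ be the homotopy fiber of the map $S\to K(\R,2)$ determined by $\omega$, where $\R$ is discrete. We form it using smooth singular simplices. A lift of a smooth map $f:V\to S$ is then a real $1$-cochain on $V$ with coboundary $f^*\omega$. Over $S$ there is a bundle with fiber $U/O$, namely the union over $k$ of the Lagrangian Grassmannians of $TS\oplus\C^k$. Let $B$ be its pullback to $S'$. Let $\gamma$ be the tautological virtual bundle on $B$, normalized to have rank zero, and let $E$ be the Thom spectrum of $-\gamma$.

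By the Pontryagin--Thom theorem~\cite{St}, $\pi_nE$ is the bordism group of closed $n$-manifolds $L$ equipped with a map $f:L\to S$, a lift of $f$ to $S'$, and a stable isomorphism $TL\otimes\C\cong f^*TS$. A Lagrangian immersion carries such data, with the zero cochain as its lift. Forgetting everything but $f$ gives a map of spectra
\[
j:E\to S_+\wedge MO,\qquad\pi_n(S_+\wedge MO)=\N_n(S).
\]

Suppose that two Lagrangian immersions define the same element of $\pi_nE$, and let $f:V\to S$ be a bordism between them which is a product on the collars. The lift shows that $f^*\omega$ vanishes in $H^2(V,\partial V;\R)$. Since $U/U(n+1)$ is $(2n+2)$-connected, the stable isomorphism can be deformed, relative to the boundary, to an isomorphism $TV\otimes\C\cong f^*TS\oplus\C$. Theorem~\ref{thrm:GL}, applied to $(t,0,f)$ for a suitable $t:V\to[0,1]$, then gives a Lagrangian cobordism. The same argument without boundary shows that the image under $j$ of any element of $\pi_nE$ is represented by a Lagrangian immersion. It therefore suffices to prove that $j$ is injective on $\pi_n$, with image $\N_n^{\mathrm{Lag}}(S)$.

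We first compute $j$ on homology. The fiber $K(\R,1)$ of $S'\to S$ has the mod $2$ homology of a point, because $\R$ is a rational vector space. The square-free monomials in the Stiefel--Whitney classes of the tautological bundle form a basis of $H^*(U/O)$, by~\cite{Bo}. So by the Leray--Hirsch theorem, the square-free monomials in the classes $w_i=w_i(\gamma)$ form a basis of $H^*(B)$ over $H^*(S)$. As $\gamma\oplus\gamma$ is stably isomorphic to $TS$, we have $w_i^2=w_{2i}(S)$. Hence
\[
H^*(B)=H^*(S)[w_1,w_2,\dots]\big/\big(w_i^2+w_{2i}(S):i\ge1\big).
\]
By the Thom isomorphism, $j$ is injective on homology, and its image is the annihilator of this ideal. The Hurewicz image of a class in $\N_n(S)$ is its list of Stiefel--Whitney numbers, and this list determines the class~\cite{CF}. Thus $\N_n^{\mathrm{Lag}}(S)$ is exactly the set of classes whose Hurewicz image lies in $j_*H_n(E)$.

We next show that the Hurewicz map of $E$ is injective. Let $E_0$ be the Thom spectrum of $-\gamma$ over $U/O$. Direct sum of Lagrangian subspaces gives a map $E_0\wedge E\to E$, which restricts to the identity along the unit of $E_0$. The map $-\gamma:U/O\to BO$ is an infinite loop map, and it is surjective on fundamental groups. Therefore a generator $S^1\to U/O$ extends to a double loop map $\Omega^2S^3\to U/O$, whose composition with $-\gamma$ is the double loop extension of the M\"obius bundle. By Mahowald's theorem (\cite{M},\cite{Pr}), the Thom spectrum of that extension is $H\F_2$. So the unit of $E_0$ factors through $H\F_2$, and the identity of $E$ factors as
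\[
E\to H\F_2\wedge E\to E_0\wedge E\to E.
\]
This proves that the Hurewicz map is injective. Since $j$ is injective on homology, it is then injective on homotopy.

Finally, each $\pi_iE$ is a subspace of the finite-dimensional space $H_i(E)$. Cohomology classes dual to bases of these subspaces define an equivalence from $E$ to a wedge of suspensions of $H\F_2$. Consequently the Hurewicz image of $E$ consists of all classes which are primitive for the coaction of the dual Steenrod algebra. Let $x\in\N_n^{\mathrm{Lag}}(S)$. Its Hurewicz image is primitive and has the form $j_*y$. As $j_*$ is an injective map of comodules, $y$ is primitive, so it comes from an element of $\pi_nE$. The image of this element in $\N_n(S)$ has the same Stiefel--Whitney numbers as $x$, and so equals $x$. The reverse inclusion follows from naturality of the Hurewicz map.
\end{proof}

\subsection{The Classification}
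Combining the preceding results gives the following.

\begin{thrm}\label{thrm:main}
Let $X$ and $Y$ be closed symplectic manifolds, and let $2n=\dim X+\dim Y$. Then
\[
\beta:\HW(X,Y)\to\N_n^{\mathrm{Lag}}(X\times Y)
\]
is a bijection. Moreover, every morphism of $\HW$ is represented by a single canonical relation.
\end{thrm}

\begin{proof}
Since $\beta([\iota])$ is the bordism class of $\iota$, the first claim follows from Theorem~\ref{thrm:cob} and Proposition~\ref{prop:thom}.

For the second, represent a morphism by a Lagrangian immersion. If $n\ge1$, put the immersion in general position and remove its double points by surgery. Each surgery takes place in a ball, so its trace maps to $X\times Y$ and the bordism class is unchanged. If $n=0$, cancel pairs of points with the same image. In either case we obtain a canonical relation with the same value of $\beta$, and hence the same morphism.
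\end{proof}

In particular $\HW(X,Y)$ is a finite vector space over $\F_2$, and composition is bilinear.

\begin{ex}
We have $\HW(pt,pt)=\F_2$. Thus any invariant of pairs of Lagrangians which extends to all words through closed manifolds, and respects both moves, is a function of the mod $2$ intersection number.

If $S$ is a surface, then $\HW(pt,S)=H_1(S)$. If $S$ is a connected four-manifold, a class in $\N_2(S)$ is determined by its homology class and by $w_1(L)^2$. The relation~\eqref{eq:numbers} determines the latter from the former, so $\HW(pt,S)=H_2(S)$. For instance, every Lagrangian submanifold of $\C P^2$ is equal in $\HW$ either to $\R P^2$ or to the empty relation. The Clifford torus equals the empty relation.
\end{ex}

\begin{cor}
Closed symplectic manifolds which are homotopy equivalent are isomorphic in $\HW$.
\end{cor}

\begin{proof}
Let $f:X\to Y$ be a smooth homotopy equivalence. Stiefel--Whitney classes of closed manifolds are homotopy invariant, so $(id,f)^*w(X\times Y)=w(X)^2$. Hence the graph of $f$ satisfies~\eqref{eq:numbers}, and it defines a morphism of $\HW$. So does the graph of a homotopy inverse. The two compositions have the bordism classes of the diagonals, so they are identities by Theorem~\ref{thrm:main}.
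\end{proof}

\subsection{Orientations}
Requiring the letters to be oriented does not restore Floer theory. Orient each $X_i$ by its symplectic form, and orient the trajectories of a transversal word by the exact sequence
\[
0\to TZ(w)\to\bigoplus_{1\le i\le r}TL_i\to\bigoplus_{0<i<r}TX_i\to0.
\]
Since the $X_i$ have even dimension, this rule is compatible with composing adjacent letters. We obtain categories $\WW^+$ and $\HW^+$ of oriented words. Let $\Omega^+(S)$ be the set of oriented Lagrangian immersions modulo oriented Lagrangian cobordism.

\begin{thrm}\label{thrm:oriented}
Theorems~\ref{thrm:local} and~\ref{thrm:imm} hold in $\WW^+$, when local isomorphisms and identifications of immersions are required to preserve orientations. There is a bijection $\Omega^+(\ol X\times Y)\cong\HW^+(X,Y)$. In particular, the intersection number identifies $\HW^+(pt,pt)$ with $\Z$.
\end{thrm}

\begin{proof}
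We check that each construction can be oriented. A reversal of orientation can be moved from any letter to any other, since the reversed diagonal composes strongly transversally with every relation. The identities used in Proposition~\ref{prop:name} hold up to such reversals. So the maps defined there are still bijections, and the stated formula holds for a suitable orientation of $\Lambda$.

In Proposition~\ref{prop:torus}, orient $\Theta_e\times F$ so that (ii) holds with orientations. This is possible because the components of $\Theta_e$ correspond to those of $K\times S$. The orientation passes to the perturbation $\Theta'\times F$. It extends over~\eqref{eq:spin}, because $\Xi$ is an oriented cobordism from $F'$ to $F$. The oriented germ of a toric form along its trajectories is determined by the oriented germs of $K$ and $\Lambda$. Hence the proofs of Lemma~\ref{lem:agree} and Theorem~\ref{thrm:local} apply.

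In Theorem~\ref{thrm:imm}, an orientation of $L$ is equivalent to an orientation of $\Lambda_g$. So $\Lambda_g$ can be oriented as required for existence, and the diffeomorphism $\phi$ respects orientations near the trajectories.

In Theorem~\ref{thrm:cob}, the double of an oriented cobordism is oriented by reversing the second copy, and the suspension of an oriented Lagrangian is oriented. The rest of that proof is unchanged. Finally, $\Omega^+(pt)=\Z$ by the signed count of points.
\end{proof}

We close with the limits of the method. The cobordism of Lemma~\ref{lem:model} joins $F$, whose Floer homology is nonzero, to a Lagrangian disjoint from $F$. A monotone cobordism cannot do this~\cite{BC}, in agreement with the invariance of quilted Floer homology in the monotone category. We have not determined whether a substitute exists with vanishing Maslov class, so our results do not cover the category of $\Z$-graded relations. For nontransversal words in $\WW$ itself, Theorem~\ref{thrm:local} reduces the classification to a problem about germs, which we have not pursued here.

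\end{document}
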